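\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Omin}{\mathbb{O}_{min}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cas}{Cas}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\title{Joseph ideals and graded unitarity for the Deligne exceptional series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the simple affine vertex algebras of the Deligne exceptional series at level $-h^\vee/6-1$ are graded unitary. They include the vertex algebras of the Minahan--Nemeschansky theories of types $E_6$, $E_7$, $E_8$. The proof carries the affine lift of the Joseph ideal over to arc spaces. It also shows that these algebras are classically free, and it expresses their refined characters through level one Demazure modules.
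\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra with highest root $\theta$ and dual Coxeter number $h^\vee$, and let $(~|~)$ be the invariant form with $(\theta|\theta)=2$. We write $x(n)=x\otimes t^n$ for the generators of the affine Lie algebra, $V^k(\g)$ for the universal affine vertex algebra, and $V=V_k(\g)$ for its simple quotient. The level $k$ will be real and different from $-h^\vee$. Thus $V$ has the Sugawara conformal vector $\omega$, with modes $L_n$, and $V=\bigoplus_{\Delta\geq 0}V_\Delta$ is graded by $L_0$.

Choose an antilinear anti-involution $x\mapsto x^*$ of $\g$ with $(x|x^*)>0$ for $x\neq0$. There is a unique Hermitian form $\langle~,~\rangle$ on $V$ with $\langle\vac,\vac\rangle=1$ and $x(n)^\dagger=x^*(-n)$. It is nondegenerate, and it is definite only for $k\in\Z_{\geq0}$.

Four-dimensional $\mathcal N=2$ superconformal field theories produce affine vertex algebras at negative levels \cite{BLL}. Unitarity of such a theory predicts a precise pattern of signs for the Hermitian form. This pattern was axiomatized by Ardehali, Beem, Lemos and Rastelli \cite{ABLR}; see also \cite{BG}. In the present setting, where the weights are integers and the $U(1)_r$-grading is trivial, it reads as follows. An \emph{$R$-filtration} of $V$ is an exhaustive filtration $0=F_{-1}\subset F_0\subset F_1\subset\cdots$ by graded subspaces, stable under the antilinear automorphism induced by $x\mapsto -x^*$, such that:
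\begin{enumerate}
\item[(R1)] $F_0=\C\vac$, and $F_1$ contains $V_1$ and $\omega$;
\item[(R2)] for $a\in F_p$ and $b\in F_q$, the product $a_{(n)}b$ lies in $F_{p+q}$ for all $n$, and in $F_{p+q-1}$ for $n\geq0$;
\item[(R3)] the form is nondegenerate on each $F_d$, and $(-1)^d\langle~,~\rangle$ is positive definite on $F_d\cap F_{d-1}^\perp$.
\end{enumerate}
One calls $V$ \emph{graded unitary} if it has an $R$-filtration.

Necessary conditions on the level were obtained in \cite{BLL,ABLR}. Proving (R3) in all conformal weights is a different matter. Beem and Garner \cite{BG} showed that graded unitarity is preserved by BRST reduction, which takes care of the vertex algebras of Lagrangian theories. The basic non-Lagrangian examples, those of the Minahan--Nemeschansky theories, are not covered by this. They are the last three members of the family $V_{-h^\vee/6-1}(\g)$, where $\g$ runs through the \emph{Deligne exceptional series}
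\[
A_1,\quad A_2,\quad G_2,\quad D_4,\quad F_4,\quad E_6,\quad E_7,\quad E_8 .
\]
To our knowledge their graded unitarity has remained open.

There is a natural candidate for the filtration (cf.\ \cite{Son}), namely
\begin{equation}\label{eq:F}
F_d=\operatorname{span}\{a^1_{(-n_1)}\cdots a^r_{(-n_r)}\vac \;:\; r\leq d,\ n_i\geq1,\ a^i\in V_1\oplus\C\omega\}.
\end{equation}
From now on $F$ denotes this filtration, and $\gr_dV=F_d/F_{d-1}$.

\begin{Th}\label{Th1}
Let $\g$ be in the Deligne exceptional series and let $k=-h^\vee/6-1$. Then $V_k(\g)$ is graded unitary, and \eqref{eq:F} is its only $R$-filtration.
\end{Th}

The proof is uniform, but the cases of interest are $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$. Type $D_4$ comes from a Lagrangian theory \cite{BLL}, and we claim no novelty in type $A$. For $G_2$ and $F_4$ no four-dimensional theory is known (see \cite{STZ} for anomaly constraints). Theorem \ref{Th1} shows that graded unitarity cannot be used to exclude these two cases.

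Our starting point is the lifting of the Joseph ideal by Arakawa and Moreau \cite{AM}. Decompose
\[
S^2(\g)=L(2\theta)\oplus\C\Omega\oplus W,
\]
where $L(\lambda)$ is the simple $\g$-module of highest weight $\lambda$ and $\Omega$ is the Casimir element. They found that, outside type $A$, the relations $W$ lift to singular vectors exactly at level $-h^\vee/6-1$. The ideal generated by $W$ contains $\g\Omega$, so its radical defines the closure of the minimal nilpotent orbit $\Omin$. This determines the associated variety of $V$. Here we keep the non-reduced ideal
\[
I=(W,\ \g\Omega)\subset S(\g)
\]
and pass to its arc space. Its nilpotent element $\Omega$ then accounts for the conformal vector, and the size of $V$ can be computed exactly.

To state the outcome, let $R_V$ be Zhu's $C_2$-algebra and $J_\infty R_V$ its arc algebra. The latter maps onto the graded algebra of Li's filtration of $V$ \cite{Li,Ara}, and $V$ is called \emph{classically free} if this map is bijective \cite{AL,vEH}. Let $J(z)$ be the $\g$-valued generating series of the currents. Let $D(1,d\theta)$ be the level one Demazure module of $\g[t]$, graded so that its highest weight vector has degree $0$. Put $(q)_d=\prod_{i=1}^d(1-q^i)$.

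\begin{Th}\label{Th2}
Let $\g$ and $k$ be as in Theorem \ref{Th1}, and let $V=V_k(\g)$.
\begin{enumerate}
\item $V$ is classically free, and $R_V=S(\g)/I$.
\item The algebra $\gr V=\bigoplus_d\gr_dV$ is an integral domain. It is the quotient of $J_\infty S(\g\oplus\C\omega)$ by the coefficients of
\[
w(z)\ \ (w\in W),\qquad \Omega(z),\qquad [J,J']+2\omega J,\qquad (J'|J')-2\omega^2 .
\]
\item The refined character of $V$ is
\[
\sum_{d\geq0}y^d\ch\gr_dV=\sum_{d\geq0}\frac{(yq)^d}{(q)_d}\,\ch_q D(1,d\theta).
\]
\end{enumerate}
\end{Th}

Classical freeness is known, for instance, for the Virasoro minimal models of type $(2,2s+1)$ and for the integrable levels of $\mathfrak{sl}_2$ and $\mathfrak{sp}_{2n}$ \cite{vEH,LS}. We know of no earlier proof for the exceptional algebras above. In the simply laced types, $\ch_qD(1,d\theta)$ is the Macdonald polynomial $P_{d\theta}(q,0)$ \cite{Ion}. Under the correspondence of \cite{BLL}, the series in (3) is the Macdonald index of the four-dimensional theory. We do not compare it with the formulas for this index that come from class $\mathcal S$.

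Theorem \ref{Th2} is proved first. We use the functional realization of dual spaces due to Feigin and Stoyanovsky \cite{FS}, global modules over current algebras as in \cite{DF,DFF}, and a dimension formula of Ravinder \cite{Rav}. We then prove (R3) by induction on the conformal weight, using Garland's Laplacian. The splitting of a differential by $R$-degree is borrowed from \cite{BG}. The use of positivity in lower degrees to obtain nondegeneracy follows the pattern of \cite{dCM,EW}.

\section{Arc spaces of minimal nilpotent orbit closures}\label{sec:arcs}

In this section $\g$ is any simple Lie algebra, identified with $\g^*$. Fix a triangular decomposition $\g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ compatible with $*$, and root vectors $e_\alpha,f_\alpha$. Put $e=e_\theta$, $f=f_\theta=e^*$ and $h_\theta=[e,f]$, normalized by $(e|f)=1$. We write $\dim_q$ for graded dimensions, and compare such series coefficientwise. Duals of graded spaces are graded duals.

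Let $E$ be a finite-dimensional graded vector space. The arc algebra $J_\infty S(E)$ is the polynomial algebra on the coefficients of the series $x(z)=\sum_{n\geq0}x_{[n]}z^n$, $x\in E$. If $x$ has weight $\Delta$, then $x_{[n]}$ has weight $\Delta+n$. The arc algebra of a quotient of $S(E)$ is obtained by killing the coefficients of $r(z)$ for all relations $r$.

A linear form $\phi$ on the part of $J_\infty S(E)$ of polynomial degree $d$ is encoded by the polynomials $\phi(x_1(z_1)\cdots x_d(z_d))$. This identifies the dual of that part with
\[
\cP_d(E^*)=\big((E^*)^{\otimes d}\otimes\C[z_1,\dots,z_d]\big)^{\mathfrak S_d}.
\]
It is a module over $\cA_d=\C[z_1,\dots,z_d]^{\mathfrak S_d}$. An element $\Phi$ kills the ideal generated by the coefficients of $r(z)$, for $r\in S^2(E)$, if and only if $r$ annihilates $\Phi|_{z_1=z_2}$ in the first two tensor factors.

Give $\g$ weight $1$, and let $B=S(\g)/(W,\Omega)$. By a theorem of Kostant, $B=\C[\overline{\Omin}]$. The dual of the degree $d$ part of $J_\infty B$ is
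\[
\widetilde\GG_d=\{\Phi\in\cP_d(\g)\;:\;\Phi|_{z_1=z_2}\text{ takes values in }L(2\theta)\otimes\g^{\otimes(d-2)}\},
\]
with no condition if $d\leq1$. The current algebra acts $\cA_d$-linearly on $\cP_d(\g)$: the element $x\otimes p(t)$ acts by $\sum_ip(z_i)x^{(i)}$, where $x^{(i)}$ is $\operatorname{ad}x$ on the $i$th factor. Set
\[
\GG_d=U(\g[t])\,e^{\otimes d}\subset\widetilde\GG_d .
\]
Since $h_\theta\otimes t^m$ multiplies $e^{\otimes d}$ by $2\sum_i z_i^m$, the space $\GG_d$ is an $\cA_d$-submodule.

We shall need the following result. Its case $n=0$ is the known dimension formula for Demazure modules.

\begin{Th}[{\cite{Rav}}]\label{Th:Rav}
Let $m,n\geq0$ and $d=m+n$. Let $M(m,n)$ be the $\g[t]$-module generated by a vector $v$ with the relations
\begin{gather*}
\mathfrak n_+[t]v=0,\qquad (h\otimes t^s)v=\delta_{s,0}\,d\,\theta(h)v\quad(h\in\mathfrak h),\qquad f_\alpha^{\,d\langle\theta,\alpha^\vee\rangle+1}v=0\quad(\alpha>0),\\
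(f_\alpha\otimes t^d)v=0\quad\text{if }(\theta|\alpha)=1,\qquad (f_\theta\otimes t^{2m+n})v=0 .
\end{gather*}
Then $M(d,0)\cong D(1,d\theta)$, and $M(m,n)$ is the fusion product of $m$ copies of $D(1,\theta)$ and $n$ copies of the adjoint representation. In particular
\[
\dim M(m,n)=(\dim\g+1)^m(\dim\g)^n .
\]
\end{Th}

\begin{Lem}\label{Lem:two}
For $x\in\g$ let $\bar x=x^{(1)}-x^{(2)}$, acting on $\g\otimes\g$. Then $\bar\g\,L(2\theta)=\bigwedge^2\g$ and $\bar\g\bigwedge^2\g=S^2(\g)$.
\end{Lem}

\begin{proof}
The operators $\bar x$ exchange symmetric and alternating tensors, and both left-hand sides are $\g$-submodules.

The first contains $[x,e]\wedge e$ for all $x$. By \cite{Kos}, the kernel of the bracket $\bigwedge^2\g\to\g$ is generated by the vectors $e_{\theta-\alpha}\wedge e$, where $\alpha$ is simple and $\theta-\alpha$ is a root. These vectors have the above form. Moreover, $[f,e]\wedge e$ has nonzero bracket. This gives the first equality.

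Let $s\in S^2(\g)$ be orthogonal to $\bar\g\bigwedge^2\g$. Then $\bar xs=0$ for all $x$. The operators $\bar x$ generate the Lie algebra $\g\oplus\g$, which has no invariants in $\g\otimes\g$. Hence $s=0$.
\end{proof}

\begin{Pro}\label{Pro:G}
We have $\GG_d=\widetilde\GG_d$, and this is a free $\cA_d$-module of rank $(\dim\g)^d$.
\end{Pro}

\begin{proof}
Let $\pi(t)=\prod_i(t-z_i)$. The operators $x\otimes\pi(t)$ act by zero. Hence $\g\otimes t^d$ kills $\GG_d/(\cA_d)_+\GG_d$, and this module is a quotient of $M(0,d)$. By Theorem \ref{Th:Rav} and the graded Nakayama lemma, $\GG_d$ is generated over $\cA_d$ by $(\dim\g)^d$ elements.

Let $M\subset\g^{\otimes d}\otimes\C[z]$ be the $\C[z]$-span of $\GG_d$, where $\C[z]=\C[z_1,\dots,z_d]$. Let $\mathcal O$ be the localization of $\C[z]$ at a prime $\mathfrak p$ of height one. The module $\mathcal OM$ is stable under $x\otimes p(t)$ for all $p\in\mathcal O[t]$.

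Suppose that $\mathfrak p$ contains no difference $z_i-z_j$. By interpolation, $\mathcal OM$ is stable under each $x^{(i)}$, so it equals $\g^{\otimes d}\otimes\mathcal O$. Thus $M$ has rank $(\dim\g)^d$. Our generators are therefore independent over $\C[z]$, and both $M$ and $\GG_d$ are free.

Suppose now that $\mathfrak p=(\delta)$, where $\delta=z_1-z_2$. The values $p(z_i)$ can be prescribed arbitrarily, subject to $p(z_1)\equiv p(z_2)$ modulo $\delta$. Hence $\mathcal OM$ is stable under $x^{(1)}+x^{(2)}$, under $\delta\bar x$, and under $x^{(i)}$ for $i\geq3$. By Lemma \ref{Lem:two} it contains
\begin{equation}\label{eq:lattice}
\Big(L(2\theta)+\delta\textstyle\bigwedge^2\g+\delta^2S^2(\g)\Big)\otimes\g^{\otimes(d-2)}\otimes\mathcal O .
\end{equation}
Let $\Phi\in\widetilde\GG_d$, and decompose it in the first two factors. Its component in $\bigwedge^2\g$ is odd in $\delta$. Its component in $W\oplus\C\Omega$ is even in $\delta$ and vanishes at $\delta=0$. So $\Phi$ belongs to \eqref{eq:lattice}. By symmetry, $\Phi\in\mathcal OM$ for every $\mathfrak p$.

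A free $\C[z]$-module is the intersection of its localizations at the primes of height one. Hence $\Phi=\sum_j g_j\Phi_j$ with $g_j\in\C[z]$ and $\Phi_j\in\GG_d$. Averaging over $\mathfrak S_d$ gives $\Phi\in\GG_d$.
\end{proof}

\section{A lifting of the Joseph relations to arcs}\label{sec:bounds}

We now bound $V$ from both sides by the series
\[
H(q)=\sum_{a,b\geq0}\frac{q^{b(a+b+1)}}{(q)_b}\,\dim_q\GG_a .
\]
Both bounds involve the polynomial
\[
\Pi_{a,b}=\prod_{i\leq a,\ j\leq b}(z_i-w_j)\prod_{j<j'\leq b}(w_j-w_{j'})^2 ,
\]
whose degree satisfies $2b+\deg\Pi_{a,b}=b(a+b+1)$.

\begin{Lem}\label{Lem:Joseph}
Let $\g$ and $k$ be as in Theorem \ref{Th1}. Then $I$ lies in the kernel of the natural surjection $S(\g)\to R_V$.
\end{Lem}

\begin{proof}
Suppose that $\g$ is not of type $A$. By \cite[Theorem 4.2]{AM}, the symmetrizations of the highest weight vectors of $W$ are singular in $V^k(\g)$. So $W$ lies in the kernel. The ideal generated by $W$ contains $\g\Omega$, by \cite[proof of Theorem 3.1]{GS}; see also \cite[Lemma 2.1]{AM}.

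In types $A_1$ and $A_2$ the level is admissible, with denominator $u=3$ and $u=2$ respectively. By \cite{KW}, the maximal submodule of $V^k(\g)$ is generated by a singular vector of $\g$-weight $\theta$ and conformal weight $u$. Its image in $S^u(\g)$ is nonzero, because the associated variety of $V$ is not $\g^*$ \cite[Theorem 1.1]{AM}. The adjoint representation occurs once in $S^u(\g)$. For $A_1$ it is $\g\Omega$, and $W=0$, so we are done.

For $A_2$ it is $W$, which is spanned by the entries of $X^2-\frac13\operatorname{tr}(X^2)$ for the generic traceless matrix $X$. Modulo $W$ we have $X^3=\frac13\operatorname{tr}(X^2)X$, and so $\operatorname{tr}(X^3)=0$. The Cayley--Hamilton identity $X^3=\frac12\operatorname{tr}(X^2)X+\frac13\operatorname{tr}(X^3)$ then gives $\operatorname{tr}(X^2)X=0$.
\end{proof}

Let $\tau$ be a variable of weight $2$, and set
\[
A'=J_\infty\big(S(\g)[\tau]/(W,\ \Omega,\ \g\tau,\ \tau^2)\big).
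\]

\begin{Pro}\label{Pro:upper}
We have $\dim_qJ_\infty(S(\g)/I)\leq\dim_qA'=H(q)$.
\end{Pro}

\begin{proof}
Let $\mathfrak a$ be the ideal of $J_\infty(S(\g)/I)$ generated by the coefficients of $\Omega(z)$. Since $I$ contains $W$, $\g\Omega$ and $\Omega^2$, there is a surjection from $A'$ onto $\bigoplus_b\mathfrak a^b/\mathfrak a^{b+1}$. It sends $\tau(z)$ to the class of $\Omega(z)$ in $\mathfrak a/\mathfrak a^2$. This proves the inequality.

Consider the part of $A'$ of degree $a$ in $\g$ and degree $b$ in $\tau$. Its dual consists of the elements of $\widetilde\GG_a\otimes\C[w_1,\dots,w_b]^{\mathfrak S_b}$ that vanish on the hyperplanes $z_i=w_j$ and $w_j=w_{j'}$, with weights shifted by $2b$. Being symmetric in the $w_j$, such an element is divisible by $\Pi_{a,b}$. The quotient still satisfies the condition at $z_1=z_2$, since $\Pi_{a,b}$ does not vanish identically there. So the dual is $\Pi_{a,b}\cdot(\widetilde\GG_a\otimes\cA_b)$. Now apply Proposition \ref{Pro:G}.
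\end{proof}

For the lower bound, $\g$ is arbitrary and $k\notin\Z_{\geq0}$. Put $E=\g\oplus\C\omega$. The modes of $E$, together with the identity, span a Lie algebra, and $F$ is the corresponding PBW filtration. In particular $F$ satisfies (R1) and (R2), and there is a surjection of algebras
\[
J_\infty S(E)\to\gr V,\qquad x_{[n]}\mapsto x(-n-1),\quad\omega_{[n]}\mapsto L_{-n-2}.
\]
Thus $(\gr_dV)^*\subset\cP_d(E^*)$.

The algebra $\g[t]$ preserves $F$ and acts on $\gr V$ by derivations. From the relation $[x(m),L_n]=m\,x(m+n)$ and the affine commutation relations, one finds that $x\otimes p(t)$ acts by
\[
y(z)\mapsto p(z)[x,y](z),\qquad\omega(z)\mapsto p'(z)x(z).
\]
Write $E^*=\g\oplus\C\epsilon$, where $\epsilon$ is dual to $\omega$ and has weight $2$. The dual action on $\cP_d(E^*)$ is $\cA_d$-linear. On the $i$th factor it is given by
\begin{equation}\label{eq:action}
y\mapsto p(z_i)[x,y]-p'(z_i)(x|y)\,\epsilon,\qquad\epsilon\mapsto0 .
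\end{equation}
Set
\[
\DD_d=U(\g[t])\,e^{\otimes d}\subset\cP_d(E^*).
\]
As before, this is an $\cA_d$-submodule.

\begin{Pro}\label{Pro:lower}
We have $\DD_d\subset(\gr_dV)^*$ and $\sum_d\dim_q\DD_d\geq H(q)$.
\end{Pro}

\begin{proof}
Put $v_d=f(-1)^d\vac$. Then
\begin{equation}\label{eq:vd}
e(1)v_d=d(k-d+1)v_{d-1},
\end{equation}
so $v_d\neq0$. The eigenvalues of $h_\theta$ on $F_{d-1}$ are at least $-2(d-1)$, so $v_d\notin F_{d-1}$. The linear form $e^{\otimes d}$ extracts the coefficient of $f_{[0]}^d$, which is the only monomial of conformal weight $d$ and $\g$-weight $-d\theta$. Hence $e^{\otimes d}\in(\gr_dV)^*$, and the inclusion follows.

Filter $\cP_d(E^*)$ by the submodules of tensors with at least $b$ factors $\epsilon$. The $b$th graded piece is $\cP_a(\g)\otimes\cA_b$, where $a=d-b$. Here we have placed the factors $\epsilon$ last and renamed their variables $w_1,\dots,w_b$. On this piece $\g[t]$ acts through $\cP_a(\g)$. Let $\DD_{a,b}$ be the corresponding graded piece of $\DD_d$.

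The operator $f\otimes\pi(t)$, with $\pi(t)=\prod_{i=1}^d(t-z_i)$, preserves $\DD_d$. By \eqref{eq:action}, it acts on the $i$th factor by $e\mapsto-\pi'(z_i)\epsilon$ and $\epsilon\mapsto0$. Apply it $b$ times to $e^{\otimes d}$. Since $\prod_j\pi'(w_j)=\pm\Pi_{a,b}$, we obtain $\Pi_{a,b}\,e^{\otimes a}\in\DD_{a,b}$.

On multiples of $e^{\otimes a}$, the operator $h_\theta\otimes t^m$ is multiplication by $2\sum_i z_i^m$. The action of $\cA_d$ supplies multiplication by $\sum_i z_i^m+\sum_j w_j^m$. So we may also multiply by $\sum_j w_j^m$. Applying $U(\g[t])$ then gives
\begin{equation}\label{eq:Dab}
\Pi_{a,b}\cdot(\GG_a\otimes\cA_b)\subset\DD_{a,b}.
\end{equation}
Summing over $a$ and $b$ proves the inequality.
\end{proof}

\section{Proof of Theorem \ref{Th2}}

By Lemma \ref{Lem:Joseph} and Propositions \ref{Pro:upper} and \ref{Pro:lower},
\[
H(q)\geq\dim_qJ_\infty(S(\g)/I)\geq\dim_qJ_\infty R_V\geq\dim_qV\geq\sum_d\dim_q\DD_d\geq H(q).
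\]
Hence all these are equalities, and (1) follows. It also follows that \eqref{eq:Dab} is an equality and that
\begin{equation}\label{eq:key}
(\gr_dV)^*=\DD_d=U(\g[t])\,e^{\otimes d}\qquad\text{for all }d\geq0 .
\end{equation}

We turn to (2). Let $G$ be the adjoint group of $\g$. The action \eqref{eq:action} on $E^*[[z]]$ integrates to $G[[z]]$, and
\[
g\cdot e=\gamma+\ell\epsilon,\qquad\text{where}\quad\gamma=\Ad(g)e,\quad\ell=-(g^{-1}g'|e).
\]
Regard $u\in J_\infty S(E)$ as a function on $E^*[[z]]$. As $G[[z]]$ is connected, $u$ vanishes on the orbit of $e$ if and only if $\xi u$ vanishes at $e$ for all $\xi\in U(\g[t])$. Powers of $h_\theta$ separate the contributions of the different polynomial degrees. So the condition says that, for each $d$, the degree $d$ component of $u$ is killed by $\DD_d$. By \eqref{eq:key}, $\gr V$ is the algebra of functions on the orbit. It is therefore a domain.

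The identity $[e,[y,e]]=2(y|e)e$, applied to $y=g^{-1}g'$, gives
\[
[\gamma,\gamma']=-2\ell\gamma,\qquad(\gamma'|\gamma')=2\ell^2 .
\]
Moreover, $W$ and $\Omega$ vanish on $\Omin$. Thus the algebra $Z$ defined by the relations in (2) maps onto $\gr V$. Filter $Z$ by the degree in $\omega$. The graded algebra is a quotient of $A'$, so $\dim_qZ\leq H(q)=\dim_qV$. This proves (2).

Finally we prove (3). By Proposition \ref{Pro:G} and the equality in \eqref{eq:Dab}, $\DD_{a,b}$ is free over $\cA_a\otimes\cA_b$ of rank $(\dim\g)^a$. It is thus free over $\cA_d$ of rank $\binom da(\dim\g)^a$. Hence $\DD_d$ is free of rank $(\dim\g+1)^d$.

By \eqref{eq:action}, the vector $e^{\otimes d}$ is killed by $f_\alpha\otimes\pi(t)$ for every positive root $\alpha\neq\theta$, and by $f\otimes\pi(t)^2$. So $\DD_d/(\cA_d)_+\DD_d$ is a quotient of $M(d,0)$. By Theorem \ref{Th:Rav} the dimensions agree, and this quotient is $D(1,d\theta)$. Its generator has conformal weight $d$. Since $F$ is stable under the Chevalley involution, $\gr_dV$ has the same character as its dual, and (3) follows. \qed

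\begin{Rem}
The function $-\ell$ is the Liouville form of $\Omin$ evaluated on the velocity of the arc $\gamma$. The argument for (2), applied to Proposition \ref{Pro:G}, also shows that the arc scheme of $\overline{\Omin}$ is integral for every simple $\g$.
\end{Rem}

\begin{Rem}
For $D_4$, formula (3) gives $\dim_qV=1+28q+329q^2+2632q^3+\cdots$, in agreement with \cite{AK}. The terms of $H(q)$ with $a=0$ form the Rogers--Ramanujan series $\sum_bq^{b(b+1)}/(q)_b$.
\end{Rem}

\section{Proof of graded unitarity}\label{sec:positivity}

Let $\mathfrak u=t\g[t]$ and $\kappa=k+h^\vee$. Choose a basis $\{x_a\}$ of $\g$ with $(x_a|x_b^*)=\delta_{ab}$, and let $\{\xi_i\}$ be the basis of $\mathfrak u$ formed by the $x_a(n)$, $n\geq1$. Declaring the dual basis to be orthonormal gives a positive definite form on $\bigwedge\mathfrak u^*$. Let $\varepsilon_i$ be exterior multiplication by the $i$th dual basis vector, and let $\iota_i$ be its adjoint. Let $\mathcal E$ be the grading operator of $\bigwedge\mathfrak u^*$ in which the dual of $x_a(n)$ has degree $n$.

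The Chevalley--Eilenberg complex $\bigwedge\mathfrak u^*\otimes V$ carries the product Hermitian form. Its differential is $Q=Q_0+\sum_i\varepsilon_i\xi_i$, where $Q_0$ is the differential for trivial coefficients. It commutes with $\g$ and with the total weight $L_0+\mathcal E$. Let $\Cas$ be the Casimir operator of $\g$, which acts on $L(\lambda)$ by $(\lambda|\lambda+2\rho)$. Braces denote anticommutators.

\begin{Lem}\label{Lem:Laplace}
We have $\{Q,Q^\dagger\}=\kappa(L_0+\mathcal E)-\frac12\Cas$, where $\g$ acts diagonally.
\end{Lem}

\begin{proof}
This is Garland's formula \cite{Gar}, \cite[\S3.4]{Kum}. It is usually stated for integrable modules, so we deduce it from the case of trivial coefficients, which reads $\{Q_0,Q_0^\dagger\}=h^\vee\mathcal E-\frac12\Cas_{\wedge}$. Expanding gives
\begin{align*}
\{Q,Q^\dagger\}=\{Q_0,Q_0^\dagger\}+\sum_i\xi_i^\dagger\xi_i
&+\sum_l\big(\{Q_0,\iota_l\}\xi_l^\dagger+\{\varepsilon_l,Q_0^\dagger\}\xi_l\big)\\
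&+\sum_{i,j}\varepsilon_i\iota_j[\xi_i,\xi_j^\dagger].
\end{align*}
Write $[\xi_l,\xi_i]=\sum_jc_{li}^j\xi_j$, so that $\{Q_0,\iota_l\}=-\sum_{i,j}c_{li}^j\varepsilon_i\iota_j$. By invariance of $(~|~)$, the coefficient of $\xi_l^\dagger$ in $[\xi_i,\xi_j^\dagger]$ is $c_{li}^j$. Hence the terms linear in $\xi_l^\dagger$ cancel. Taking adjoints, so do the terms linear in $\xi_l$.

What remains of the last sum is $k\mathcal E-\sum_ax_a\otimes x_a^*$. The Sugawara formula gives $\sum_i\xi_i^\dagger\xi_i=\kappa L_0-\frac12\Cas_V$. Adding these contributions proves the lemma.
\end{proof}

\begin{Pro}\label{Pro:positive}
Suppose that $-h^\vee<k<0$ and that \eqref{eq:key} holds. Then $F$ satisfies \textup{(R3)}.
\end{Pro}

\begin{proof}
We prove (R3) on $V_\Delta$ by induction on $\Delta$, the case $\Delta=0$ being clear. Fix $\Delta\geq1$ and a dominant weight $\lambda$. Let $K^p$ be the $L(\lambda)$-isotypic component of the total weight $\Delta$ part of $\bigwedge^p\mathfrak u^*\otimes V$. These spaces are finite-dimensional, and $K^0\subset V_\Delta$. Distinct isotypic components are orthogonal and $F$ is $\g$-stable, so it suffices to prove (R3) on $K^0$. By Lemma \ref{Lem:Laplace}, $\{Q,Q^\dagger\}$ acts on $K^\bullet$ by the real scalar
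\[
c=\kappa\Delta-\tfrac12(\lambda|\lambda+2\rho).
\]

Filter $K^p$ by the filtration of $V$. Then
\begin{equation}\label{eq:QF}
Q(F_dK^p)\subset F_dK^{p+1},\qquad Q^\dagger(F_dK^p)\subset F_{d+1}K^{p-1}.
\end{equation}
For $p\geq1$, the space $K^p$ involves only the $V_{\Delta'}$ with $\Delta'<\Delta$. By induction it is the orthogonal sum of the spaces $K^p_d=F_dK^p\cap(F_{d-1}K^p)^\perp$, and the form is definite of sign $(-1)^d$ on $K^p_d$.

\smallskip
\emph{Step 1. The form is nondegenerate on $F_dK^0$.}
Let $v\in F_dK^0$ be orthogonal to $F_dK^0$. By \eqref{eq:QF}, $Qv$ lies in $F_dK^1$ and is orthogonal to $F_{d-1}K^1$. So $Qv\in K^1_d$, where the form is definite. But
\[
\langle Qv,Qv\rangle=\langle v,Q^\dagger Qv\rangle=c\langle v,v\rangle=0 .
\]
Hence $Qv=0$, that is, $\mathfrak uv=0$. Since $V$ is simple and $\Delta>0$, we get $v=0$.

\smallskip
\emph{Step 2. Splitting the differential.}
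By Step 1 we also have an orthogonal decomposition $K^0=\bigoplus_dK^0_d$, defined as above. Let $[~,~]$ be the form that equals $(-1)^d\langle~,~\rangle$ on $K^p_d$ and keeps these spaces orthogonal. It is positive definite on $K^p$ for $p\geq1$ and nondegenerate on $K^0$. We must show that it is positive definite on $K^0$. A star will denote adjoints with respect to $[~,~]$.

By \eqref{eq:QF}, $QK^p_d$ lies in $F_dK^{p+1}$ and is orthogonal to $F_{d-2}K^{p+1}$. Hence $Q=\alpha+\beta$, where $\alpha$ preserves $d$ and $\beta$ lowers it by one, and $Q^\dagger=\alpha^*-\beta^*$. Separating degrees in $Q^2=0$ and $\{Q,Q^\dagger\}=c$, we obtain
\[
\{\alpha,\beta\}=0,\qquad\{\alpha^*,\beta\}=0,\qquad\{\alpha,\alpha^*\}-\{\beta,\beta^*\}=c .
\]
Let $S$ and $T$ be the restrictions of $\alpha^*\alpha$ and $\beta^*\beta$ to $K^0$. Then $S-T=c$, so $S$ and $T$ commute. For $v\in K^0$ we have $\alpha^*\alpha\beta v=-\alpha^*\beta\alpha v=\beta Sv$. Therefore
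\begin{equation}\label{eq:three}
[v,Sv]=[\alpha v,\alpha v],\qquad[v,Tv]=[\beta v,\beta v],\qquad[v,STv]=[\alpha\beta v,\alpha\beta v].
\end{equation}
The right-hand sides are computed in $K^1$ and $K^2$, so they are nonnegative.

\smallskip
\emph{Step 3. On $K^0$, the map $\alpha$ is injective if $c\geq0$, and $\beta$ is injective if $c<0$.}
Both kernels are graded by $d$.

Let $0\neq v\in K^0_d$ with $\alpha v=0$. Then $\mathfrak uv\subset F_{d-1}$, so the image of $v$ in $\gr_dV$ is a nonzero $\mathfrak u$-invariant vector. It pairs trivially with $\mathfrak u\DD_d$. By \eqref{eq:key}, it must pair nontrivially with $U(\g)e^{\otimes d}\cong L(d\theta)$, which has weight $d$. Hence $\Delta=d\geq1$ and $\lambda=d\theta$. Since $(\theta|\rho)=h^\vee-1$, we find
\[
c=\kappa d-d^2-d(h^\vee-1)=d(k+1-d)<0 .
\]

Now suppose that $c<0$. Since $\kappa>0$, we have $\lambda\neq0$. By \eqref{eq:F}, the space $F_d$ is spanned by $F_{d-1}$, by the spaces $x(-n)F_{d-1}$ with $n\geq1$, and by monomials in the Virasoro modes applied to $\vac$. The last vectors are $\g$-invariant. Hence
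\[
F_dK^0=F_{d-1}K^0+Q^\dagger(F_{d-1}K^1).
\]
Let $v\in K^0_d$ with $\beta v=0$. Then $Qv\in K^1_d$, so $v$ is orthogonal to both summands. By Step 1, $v=0$.

\smallskip
\emph{Step 4. Positivity.}
Suppose that $c\geq0$. By Step 3 and \eqref{eq:three}, the form $(u,v)_S=[u,Sv]$ is positive definite on $K^0$. In particular $S$ is invertible. The operator $T=S-c$ is self-adjoint for this form, and it is nonnegative by the last identity in \eqref{eq:three}. So $S=T+c$ is nonnegative and invertible, hence positive. Consequently
\[
[v,v]=(v,S^{-1}v)_S>0\qquad\text{for }v\neq0 .
\]
If $c<0$, the same argument applies to the form $[u,Tv]$ and the operator $T=S+|c|$.
\end{proof}

Let $\g$ and $k$ be as in Theorem \ref{Th1}. Then $-h^\vee<k<0$, and \eqref{eq:key} holds. So $F$ satisfies (R3). We have already noted (R1) and (R2), and $F$ is clearly stable under the antilinear automorphism. Hence $F$ is an $R$-filtration, and $V_k(\g)$ is graded unitary.

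\section{Classification of $R$-filtrations}

We keep the assumptions of Theorem \ref{Th1} and prove its uniqueness assertion. Recall that $v_d=f(-1)^d\vac$.

\begin{Pro}\label{Pro:unique}
Let $0=F'_{-1}\subset F'_0\subset\cdots$ be a filtration of $V$ by graded $\g[t]$-submodules. Assume that $F_d\subset F'_d$ and $v_d\notin F'_{d-1}$ for all $d$. Then $F'=F$.
\end{Pro}

\begin{proof}
Otherwise there is a vector $v\in F'_{d-1}\cap F_d$ with $v\notin F_{d-1}$, for some $d$. By \eqref{eq:key}, there is $\xi\in U(\g[t])$ such that $e^{\otimes d}$ does not vanish on the class of $\xi v$. So $\xi v$ has a nonzero component of conformal weight $d$ and $\g$-weight $-d\theta$. This component is a multiple of $v_d$, and it lies in $F'_{d-1}$. This is a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Th1}]
Let $F'$ be an $R$-filtration. By (R1) and (R2), it is $\g[t]$-stable and $F_d\subset F'_d$. The vector $v_d$ spans a joint eigenspace of $L_0$ and $\mathfrak h$. It therefore lies in $F'_r\cap(F'_{r-1})^\perp$ for a single $r=r_d$, and $r_0=0$.

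By (R2) and \eqref{eq:vd}, we have $r_{d-1}\leq r_d\leq r_{d-1}+1$. By \eqref{eq:vd} again,
\[
\langle v_d,v_d\rangle=d!\prod_{i=0}^{d-1}(k-i),
\]
which has sign $(-1)^d$. So (R3) gives $r_d\equiv d$ modulo $2$. Hence $r_d=d$, and Proposition \ref{Pro:unique} applies.
\end{proof}

\begin{Rem}
Proposition \ref{Pro:unique} does not assume positivity. It therefore applies to any other proposal for the $R$-filtration that has the stated properties, such as the one drawn from free field realizations in \cite{BMR}.
\end{Rem}

\end{document}
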